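\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GZ}{{\mathbb Z}}
\newcommand{\GQ}{{\mathbb Q}}
\newcommand{\GR}{{\mathbb R}}
\newcommand{\GC}{{\mathbb C}}
\newcommand{\Zb}{{\mathbb Z}_{(b)}}

\title[Purely periodic expansions without tiles]{Pisot beta-numeration and
  purely periodic expansions without tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short arithmetic proofs of the two theorems of Akiyama, Barat, Berth\'e
and Siegel on rational numbers with purely periodic expansion in a Pisot base
that need not be a unit. No tile, boundary graph or $p$-adic completion is
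used. Besides their values $\gamma(2+\sqrt7)=0$ and
$\gamma(5+2\sqrt7)=(7-\sqrt7)/12$, the argument gives the general quadratic
formula of Minervino and Steiner.
\end{abstract}

\maketitle

\section{Introduction}

A real base $\beta>1$ produces digits just as the base ten does. One iterates
the map $T\colon x\mapsto\beta x-\lfloor\beta x\rfloor$ on $[0,1)$ and records
the integers $u_i=\lfloor\beta T^{i-1}(x)\rfloor$, so that
$x=\sum_{i\geq1}u_i\beta^{-i}$. This $\beta$-expansion is purely periodic
exactly when $T^n(x)=x$ for some $n\geq1$.

If $\beta$ is a Pisot number, every rational number has an ultimately periodic
expansion, by the work of Bertrand~\cite{Ber77} and Schmidt~\cite{Sch80}. Pure
periodicity is more delicate. Schmidt showed that it holds for all rationals in
$[0,1)$ when $\beta^2=a\beta+1$. Akiyama~\cite{Aki98} showed that it holds for
all small rationals when $\beta$ is a Pisot unit with the \emph{finiteness
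property}~(F) of~\cite{FS92}, which asks that the $T$-orbit of each element of
$\GZ[1/\beta]\cap[0,1)$ reach~$0$. A geometric description of the periodic
points, by means of Rauzy fractals, is due to Ito and Rao~\cite{IR05} for units
and to Berth\'e and Siegel~\cite{BS07} in general.

Building on that description, Akiyama, Barat, Berth\'e and Siegel~\cite{ABBS08}
proved two theorems about rational numbers in non-unit bases. Our aim is to
prove both directly. We write $N(\beta)$ for the norm of $\beta$.

\begin{theorem}[\cite{ABBS08}]\label{thm:F}
If the Pisot number $\beta$ has property {\rm(F)}, there are $\varepsilon>0$
and an integer $D\geq1$ such that the expansion of $x=p/q\in[0,1)$ is purely
periodic whenever $x\leq\varepsilon$, $\gcd(q,N(\beta))=1$ and
$N(\beta)^D\mid p$.
\end{theorem}

Once the condition on $p$ is dropped, the relevant quantity is the following.

\begin{definition}[Function gamma]
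We let $\gamma(\beta)$ be the supremum of the $\eta\in[0,1]$ such that every
$p/q\in(0,\eta)$ with $\gcd(q,N(\beta))=1$ has a purely periodic expansion.
\end{definition}

\begin{theorem}[\cite{ABBS08}]\label{thm:values}
We have $\gamma(2+\sqrt7)=0$ and $\gamma(5+2\sqrt7)=(7-\sqrt7)/12$.
\end{theorem}

Minervino and Steiner later placed these two values in an infinite family. It
costs nothing more to prove their statement, and we do so.

\begin{theorem}[\cite{MS14}]\label{thm:quad}
Let $a\geq b\geq1$ be integers and let $\beta>1$ satisfy $\beta^2=a\beta+b$. Put
\[
\alpha=\beta-a,\qquad c=\frac{(b-1)\,\alpha}{1-\alpha^2}.
\]
Then $\gamma(\beta)\geq\max\{0,1-c\}$, with equality if $\gcd(a,b)=1$.
\end{theorem}

The proof of Theorem~\ref{thm:values} in~\cite{ABBS08} uses the
characterisation of~\cite{BS07}, a tiling theorem in a space with $p$-adic
factors, and a boundary graph computed for each base. The proof in~\cite{MS14}
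treats all the bases at once, again through tiles and their boundary graph.
Hejda and Steiner~\cite{HS18} rely on that description of the boundary to
handle $\gcd(a,b)>1$ as well.

We replace the geometry by one observation. Follow the orbit of $x$ forwards,
follow a chain of preimages of $1-x$ in the opposite direction of time from its
construction, and add the two sequences. The sums have the form $r+s\alpha$
with $r,s\in\GZ$, and they lie in $(0,1+\alpha)$. This forces $s$ to be
alternately positive and non-positive. Comparing the first sum with the last
one gives the criterion for periodicity (Proposition~\ref{prop:criterion}) from
which Theorem~\ref{thm:quad} is read off. The tiling theorems of~\cite{ABBS08}
are neither used nor reproved here.

Several ingredients come from earlier work. The digits $h_k$ below are the
$\beta$-adic digits of~\cite{HS18}, where the series $1+\sum h_k(-\alpha)^k$
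appears as an endpoint of a fibre of a tile. Our coordinates are those of a
one-dimensional shift radix system~\cite{ABBPT05,BSSST11}, and
Lemma~\ref{lem:alt} is an arithmetic substitute for the boundary graph
of~\cite{MS14}. For Theorem~\ref{thm:F}, the idea of combining a congruence
$\beta^n\equiv1\pmod q$ with property~(F) on a finite set of algebraic integers
goes back to~\cite{Aki98}. No result of these papers is needed in the proofs.

Section~\ref{sec:num} sets up the notation and two lemmas.
Section~\ref{sec:per} proves Theorems~\ref{thm:F} and~\ref{thm:quad}, and
Section~\ref{sec:ex} deduces Theorem~\ref{thm:values}.

\section{Beta-numeration and backward digits}\label{sec:num}

\subsection{Beta-numeration}
Let $\beta$ be a Pisot number. Note that $N(\beta)/\beta\in\GZ[\beta]$. If $q$
is coprime with $N(\beta)$, then $\beta$ is therefore invertible in the finite
ring $\GZ[\beta]/q\GZ[\beta]$, so there is $n\geq1$ with
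\begin{equation}\label{eq:order}
\beta^n-1\in q\GZ[\beta].
\end{equation}
Every multiple of $n$ has the same property. For $y\in[0,1)$ with digits $u_i$,
we have
\begin{equation}\label{eq:return}
T^n(y)-y=(\beta^n-1)y-\sum_{i=1}^nu_i\beta^{n-i}.
\end{equation}
Under~\eqref{eq:order}, this number lies in $\GZ[\beta]$ as soon as $qy$ does.

\subsection{Quadratic Pisot numbers}\label{sec:quad}
For the rest of this section, $a,b,\beta,\alpha$ are as in
Theorem~\ref{thm:quad}. Since $a<\beta<a+1$, the number $\beta$ is irrational
and $0<\alpha<1$. Moreover $\alpha\beta=b=-N(\beta)$ and
$\GZ[\beta]=\GZ+\GZ\alpha$. The Galois conjugation $z\mapsto z'$ of
$\GQ(\beta)$ satisfies $\beta'=-\alpha$ and $\alpha'=-\beta$.

\begin{notation}
For $z=r+s\alpha$ with $r,s\in\GQ$, we put $v(z)=s$.
\end{notation}

The map $v$ is $\GQ$-linear, vanishes on $\GQ$ and sends $\GZ[\beta]$ to $\GZ$.
From $\beta z=r\beta+sb$ and $z'=r-s\beta$ we get
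\begin{equation}\label{eq:v}
z=v(\beta z)+\alpha\,v(z),\qquad z'=z-(\alpha+\beta)\,v(z).
\end{equation}

\begin{lemma}[Alternation]\label{lem:alt}
If $z\in\GZ[\beta]$ and $0<z<1+\alpha$, then exactly one of the integers $v(z)$
and $v(\beta z)$ is positive.
\end{lemma}

\begin{proof}
By~\eqref{eq:v}, we would have $z\geq1+\alpha$ if both were positive, and
$z\leq0$ if neither were.
\end{proof}

\subsection{Backward digits}
Let $\Zb$ be the ring of rationals with denominator coprime with $b$, and let
$\Lambda=\Zb+\Zb\beta$. Then $\beta\Lambda=b\Zb+\Zb\beta$. Hence, for
$t=r+s\beta\in\Lambda$, exactly one $h\in\{0,\dots,b-1\}$ satisfies
$t+h\in\beta\Lambda$, namely the one with $r+h\in b\Zb$.

\begin{definition}[Backward digits]
For $x\in\Zb$, define $t_k\in\Lambda$ and $h_k\in\{0,\dots,b-1\}$ by
\[
t_0=1-x,\qquad t_{k+1}=\frac{t_k+h_k}{\beta}\quad(k\geq0).
\]
We call $h_0,h_1,\dots$ the \emph{backward digits} of $x$.
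\end{definition}

By induction,
\begin{equation}\label{eq:tn}
\beta^nt_n=1-x+\sum_{k<n}h_k\beta^k .
\end{equation}
If $x=p/q\in[0,1)$ with $\gcd(q,b)=1$, we also have
\begin{equation}\label{eq:tk}
0<t_k\leq\alpha\quad(k\geq1),\qquad qt_k\in\GZ[\beta]\quad(k\geq0).
\end{equation}
Indeed, $0<t_k\leq1$ gives $0<t_{k+1}\leq b/\beta=\alpha$. And if
$t_k=r+s\beta$ with $qr,qs\in\GZ$, then the integer $q(r+h_k)$ is a multiple of
$b$, so $qt_{k+1}=qs+q(r+h_k)\alpha/b$ lies in $\GZ[\beta]$.

\begin{lemma}\label{lem:digits}
Assume $\gcd(a,b)=1$. For any $w_0,\dots,w_{K-1}\in\{0,\dots,b-1\}$, the
numbers $x\in\Zb$ whose backward digits begin with $w_0,\dots,w_{K-1}$ are
dense in $\GR$.
\end{lemma}

\begin{proof}
Replace $x$ by $x-rb^k$, with $r\in\Zb$. By induction on $j\leq k$, this adds
$rb^{k-j}\alpha^j$ to $t_j$: for $j<k$ the increment lies in $\beta\Lambda$, so
it leaves $h_j$ unchanged and is divided by $\beta$ at the next step. Thus
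$h_0,\dots,h_{k-1}$ are preserved. Since $\alpha\equiv-a\pmod{\beta\Lambda}$,
the digit $h_k$ becomes $h_k-r(-a)^k$ modulo $b$, and a suitable $r$ makes this
equal to any prescribed value. Doing so for $k=0,\dots,K-1$ yields one $x$ with
the required digits. All points of the dense set $x+b^K\Zb$ then have these
digits too.
\end{proof}

\section{Purely periodic expansions}\label{sec:per}

\subsection{Property (F) and small rational numbers}
This subsection concerns an arbitrary Pisot number and uses
only~\eqref{eq:order} and~\eqref{eq:return}.

\begin{proof}[Proof of Theorem~\ref{thm:F}]
Let $\sigma$ range over the embeddings $\GQ(\beta)\to\GC$ other than the
identity, and choose $\rho\in(0,1)$ with $|\sigma(\beta)|\leq\rho$ for all
$\sigma$. The set
\[
E=\Big\{z\in\GZ[\beta];\ |z|<1\text{ and }
|\sigma(z)|\leq2+\frac{\beta}{1-\rho}\text{ for all }\sigma\Big\}
\]
is finite, since its elements are algebraic integers of $\GQ(\beta)$ with
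bounded conjugates. As $\GZ[\beta]\subset\GZ[1/\beta]$, property~(F) gives
$D\geq1$ with $T^D(z)=0$ for all $z\in E\cap[0,1)$. For each such $z$ and all
small $y\geq0$, the numbers $z$ and $z+y$ lie in $[0,1)$ and share their first
$D$ digits. So there is $\delta>0$ such that $E\cap[-\delta,0)=\emptyset$ and
\begin{equation}\label{eq:merge}
T^D(z+y)=\beta^Dy\qquad\text{for }z\in E\cap[0,1),\ 0\leq y\leq\delta.
\end{equation}
Choose $\varepsilon\in(0,\delta]$ with $\varepsilon\leq|\sigma(\beta)|^D$ for
all $\sigma$.

Let $x=p/q$ be as in the statement and put $y=\beta^{-D}x$. Then
$0\leq y\leq\delta$ and $|\sigma(y)|\leq1$ for all $\sigma$. Also
$qy\in\GZ[\beta]$, because $N(\beta)^D\mid p$. Take $n$ as in~\eqref{eq:order}.
By~\eqref{eq:return}, the number $z=T^n(y)-y$ belongs to $E$. Since
$z\geq-\delta$, we have $z\geq0$. Applying~\eqref{eq:merge} to $0$ and to $z$
gives $T^D(y)=x$ and $T^D(T^n(y))=x$. Hence $T^n(x)=x$.
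\end{proof}

\subsection{Pure periodicity and backward digits}
We return to the quadratic setting of Section~\ref{sec:quad}.

\begin{proposition}\label{prop:criterion}
Let $x=p/q\in[0,1)$ with $\gcd(q,b)=1$, and let $n\geq2$ be an even integer
satisfying~\eqref{eq:order}. If $T^n(x)=x$, then
\begin{equation}\label{eq:criterion}
x\leq1+\sum_{k<n}h_k(-\alpha)^k .
\end{equation}
If $\alpha+\alpha^2\leq1$, the converse holds as well.
\end{proposition}

\begin{proof}
Put $v_j=v(T^j(x))$ and consider the sums
\[
z_j=T^j(x)+t_{n-j}\qquad(0\leq j\leq n).
\]
By construction, $z_{j+1}-\beta z_j\in\GZ$. The first sum
$z_0=(x+\beta^nt_n)-(\beta^n-1)t_n$ lies in $\GZ[\beta]$, by~\eqref{eq:tn},
\eqref{eq:tk} and~\eqref{eq:order}. Hence all the $z_j$ lie in $\GZ[\beta]$.
For $j<n$ we have $0<z_j<1+\alpha$ by~\eqref{eq:tk}, so Lemma~\ref{lem:alt}
says that exactly one of $v(z_j)$ and $v(z_{j+1})$ is positive. As $n$ is even,
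$v(z_n)\leq0$ if and only if $v(z_0)\leq0$.

Since $t_0$ and $x$ are rational, these two integers are $v(z_n)=v_n$ and
$v(z_0)=v(t_n)$. Since $0<t_n\leq\alpha$, the second identity in~\eqref{eq:v}
shows that the integer $v(t_n)$ is $\leq0$ if and only if $t_n'\geq0$. Finally,
the conjugate of~\eqref{eq:tn} reads
$\alpha^nt_n'=1-x+\sum_{k<n}h_k(-\alpha)^k$. Therefore
\[
v_n\leq0\iff\text{\eqref{eq:criterion} holds}.
\]
If $T^n(x)=x$, then $v_n=0$, and the first assertion follows.

Now assume~\eqref{eq:criterion} and $\alpha+\alpha^2\leq1$. By~\eqref{eq:v},
we have $v_{j+1}+\alpha v_j=T^j(x)\in[0,1)$ for all $j$. Hence
\[
v_j>-1\ \Longrightarrow\ v_{j+1}<1+\alpha\ \Longrightarrow\
v_{j+2}>-\alpha(1+\alpha)\geq-1 .
\]
Starting from $v_0=0$, we obtain $v_n>-1$, and so $v_n=0$. Thus $T^n(x)-x$ is
rational. It lies in $\GZ[\beta]\cap(-1,1)$ by~\eqref{eq:return}, so it is $0$.
\end{proof}

\subsection{Lower and upper bounds for $\gamma(\beta)$}
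Among all sequences with terms in $\{0,\dots,b-1\}$, the sum
$\sum_{k\geq0}h_k(-\alpha)^k$ is smallest for $0,b-1,0,b-1,\dots$, where it
equals $-(b-1)(\alpha+\alpha^3+\cdots)=-c$. Both bounds come from this remark.

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
For the lower bound we may assume $c<1$. Then $\alpha+\alpha^2\leq1$: this
follows from $(b-1)\alpha<1-\alpha^2$ if $b\geq2$, and from
$a\alpha+\alpha^2=1$ if $b=1$. The right-hand side of~\eqref{eq:criterion} is
at least $1-c$. By Proposition~\ref{prop:criterion}, every $x\in\Zb\cap[0,1-c)$
has a purely periodic expansion.

For the upper bound, assume $\gcd(a,b)=1$. It suffices to find, whenever
$\max\{0,1-c\}<\xi<\eta<1$, some $x\in\Zb\cap(\xi,\eta)$ whose expansion is not
purely periodic. Choose $K$ with
\[
1-c+\frac{(b-1)\alpha^K}{1-\alpha}\leq\xi .
\]
By Lemma~\ref{lem:digits}, some $x\in\Zb\cap(\xi,\eta)$ has its first $K$
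backward digits equal to $0,b-1,0,b-1,\dots$. If its expansion were purely
periodic, we would have $T^n(x)=x$ for arbitrarily large even $n$
satisfying~\eqref{eq:order}. Letting $n\to\infty$ in~\eqref{eq:criterion} would
give
\[
x\leq1+\sum_{k\geq0}h_k(-\alpha)^k\leq1-c+(b-1)\sum_{k\geq K}\alpha^k\leq\xi,
\]
a contradiction.
\end{proof}

\section{Two quadratic examples}\label{sec:ex}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
The numbers $2+\sqrt7$ and $5+2\sqrt7$ satisfy $\beta^2=a\beta+3$ with $a=4$
and $a=10$ respectively. Both values of $a$ are coprime with $3$, so
Theorem~\ref{thm:quad} gives $\gamma(\beta)=\max\{0,1-c\}$. Using
$\alpha^2=3-a\alpha$ and $\alpha=3/\beta$, we find
\[
c=\frac{2\alpha}{a\alpha-2}=\frac{6}{3a-2\beta}.
\]
For $\beta=2+\sqrt7$ this is $(4+\sqrt7)/3>1$, whence $\gamma(\beta)=0$. For
$\beta=5+2\sqrt7$ it is $(5+\sqrt7)/12<1$, whence
$\gamma(\beta)=(7-\sqrt7)/12$.
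\end{proof}

\begin{remark}
The criterion is easy to apply by hand. Take $\beta=5+2\sqrt7$ and $x=5/8$.
Then $t_0=3/8$, $h_0=0$, $t_1=(\beta-10)/8$ and $h_1=2$. Whatever the later
digits are, the right-hand side of~\eqref{eq:criterion} is at most
$1-2\alpha+2\alpha^2/(1-\alpha^2)<0.61$. So the expansion of $5/8$ is not purely
periodic.
\end{remark}

\section{Perspectives}

The hypothesis $\gcd(a,b)=1$ enters only through Lemma~\ref{lem:digits}.
Without it, Proposition~\ref{prop:criterion} remains valid, but the backward
digits of rational numbers can no longer be chosen freely. Their constraints
are studied in~\cite{HS18}. In higher degree, $v$ becomes a vector, and we do
not know what should take the place of Lemma~\ref{lem:alt}.

\end{document}
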